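\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\uu}{\mathfrak u}
\newcommand{\dd}{\mathfrak d}
\newcommand{\bs}{\mathbf s}
\newcommand{\bb}{\mathbf b}
\newcommand{\bj}{\mathbf j}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\FES}{\mathrm{FES}}
\newcommand{\ES}{\mathrm{ES}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Der}{Der}
\begin{document}
\title{A Fibonacci Spanning Set for Finite Euler Sums}
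\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite Euler sum is obtained by truncating an alternating multiple zeta
series at a prime $p$ and reducing modulo $p$, for all large $p$ at once.
J.~Zhao conjectured that the sums $\zeta_\A(\bar1,a_2,\dots,a_d)$ with every
$a_i$ equal to 1 or 2 are a basis for the finite Euler sums of each weight.
We prove that they span in every weight, and that their motivic versions are
a basis. We also obtain congruences to any power of $p$, and a spanning set
for the real Euler sums modulo $\zeta(2)$. The proof uses the action of
$\Gal(\overline\Q/\Q)$ on a pro-2 fundamental group to express generators
of the motivic Lie algebra of level two, modulo 4, in terms of two explicit
derivations.
\end{abstract}

\section{Introduction}
Let $\bs=(s_1,\dots,s_d)$ be a nonempty string of positive integers, some of
which may carry a bar. We put $|k|=|\bar k|=k$, $\sgn k=1$ and
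$\sgn\bar k=-1$, and call $|\bs|=|s_1|+\dots+|s_d|$ the weight of $\bs$.
This paper is about congruences among the sums
\[
H_p(\bs)=\sum_{p>n_1>\dots>n_d\ge1}
\frac{(\sgn s_1)^{n_1}\cdots(\sgn s_d)^{n_d}}{n_1^{|s_1|}\cdots n_d^{|s_d|}}
\]
that hold for all large primes $p$. The finite Euler sum $\zeta_\A(\bs)$ is
the class of $(H_p(\bs)\bmod p)_p$ in the $\Q$-algebra
$\A=\prod_p\F_p/\bigoplus_p\F_p$. When there are no bars it is a finite
multiple zeta value in the sense of M.~Kaneko and D.~Zagier \cite{KZ}.

In low weight these sums can be written in terms of the Fermat quotient
$q=((2^{p-1}-1)/p)_p$ and the element $\beta=(B_{p-3}/3)_p$, where $B_k$ is
the $k$th Bernoulli number. For example \cite{TZ},
\begin{equation}\label{low}
\begin{gathered}
\zeta_\A(\bar1)=-2q,\qquad \zeta_\A(\bar1,1)=q^2,\\
\zeta_\A(\bar1,2)=\tfrac34\beta,\qquad
\zeta_\A(\bar1,1,1)=-\tfrac13q^3-\tfrac78\beta .
\end{gathered}
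\end{equation}
Every other finite Euler sum of weight at most 3 is a combination of these
four; thus $\zeta_\A(2,1)=4\zeta_\A(\bar1,2)$. The strings in
Eqs.~(\ref{low}) make up the first three of the sets
\[
C_n=\{(\bar1,a_2,\dots,a_d)\mid a_i\in\{1,2\},\ 1+a_2+\dots+a_d=n\}.
\]
The cardinality of $C_n$ is the Fibonacci number $F_n$, where $F_1=F_2=1$.
J.~Zhao \cite{Z1,Z3} conjectured that $C_n$ indexes a basis for the finite
Euler sums of weight $n$, and he worked out the relations by computer
through weight 6.

We show that $C_n$ indexes a spanning set for every $n$. More precisely,
for each $\bs$ of weight $n$ there are rational numbers $r_\bb$ such that,
for every $\ell\ge1$,
\begin{equation}\label{super}
H_p(\bs)\equiv\sum_{i=0}^{\ell-1}p^i\sum_{\bb\in C_{n+i}}r_\bb H_p(\bb)
\pmod{p^\ell}
\end{equation}
for all but finitely many $p$ (Corollary \ref{finite} below). This follows
from Theorem \ref{basis}, which says that the motivic versions of Zhao's
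sums are a basis. We do not prove that the sums are linearly independent in
$\A$ itself. That is a question of a different kind: already for $n=1$ it
asks for infinitely many primes with $2^{p-1}\not\equiv1\pmod{p^2}$.

The closest earlier result is due to S.~Seki \cite{Se}, who proved the
spanning part of Zhao's companion conjecture for sums without bars. The
upper bound $F_n$ for the dimension follows from the motivic and $p$-adic
results recalled in \S2, and T.~Anzawa \cite{An} proved a spanning theorem
for the set of all cyclotomic symmetric multiple zeta values. Neither of
these singles out a basis.

As in the basis theorems of P.~Deligne \cite{D2}, F.~Brown \cite{Br} and
Seki, our proof ends by showing 2-adically that a matrix is invertible.
Brown and Seki obtain their matrix entries from Zagier's evaluation of
$\zeta(2,\dots,2,3,2,\dots,2)$. We know no such evaluation for the strings
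in $C_n$, and we get the entries from Galois theory instead. We exhibit
derivations $S$ and $T$, of degrees 1 and 2, such that
\[
S,\quad [T,S],\quad [T,[T,S]],\quad\dots
\]
are congruent modulo 4 to motivic derivations (Theorem \ref{modfour}). The
device of passing from one generator to the next by a twisted commutator
with a fixed Galois element comes from Y.~Ihara \cite{I2} and R.~Sharifi
\cite{Sh}.

In \S2 we state Zhao's conjectures and put them in motivic form. In \S3 we
introduce $S$ and $T$ and compute their action on a small module. In \S4
we find them in the Galois action, and in \S5 we prove the basis theorem
and its corollaries.

\section{Zhao's conjectures and their motivic form}
Let $\FES_n\subset\A$ be the rational span of the finite Euler sums of
weight $n$. The following is \cite[Conj.~3.11]{Z3}; see also
\cite[\S10]{Z1}.
\begin{conj}[J. Zhao]\label{zhao}
For $n\ge1$, the elements $\zeta_\A(\bb)$, $\bb\in C_n$, are a basis of
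$\FES_n$.
\end{conj}
Let $\zeta(\bs)$ be the infinite series corresponding to $H_p(\bs)$,
shuffle-regularized with $\zeta(1)=0$ if it diverges, and let $\ES_n$ be
the rational span of these real numbers in weight $n$. We put
$\zeta(\emptyset)=1$, $\ES_0=\Q$ and $\ES_{-1}=0$. The symmetric Euler sum
$\zeta_{\mathcal S}(\bs)$ is the class in $\ES_n/\zeta(2)\ES_{n-2}$ of
\begin{equation}\label{symm}
\sum_{i=0}^d\Bigl(\prod_{j=1}^i(-1)^{|s_j|}\sgn s_j\Bigr)
\zeta(s_i,\dots,s_1)\zeta(s_{i+1},\dots,s_d).
\end{equation}
Zhao \cite[Conj.~8.6.9]{Z2} extended the Kaneko--Zagier conjecture as
follows.
\begin{conj}[J. Zhao]\label{kz}
For $n\ge1$ there is an isomorphism $\FES_n\to\ES_n/\zeta(2)\ES_{n-2}$
taking $\zeta_\A(\bs)$ to $\zeta_{\mathcal S}(\bs)$.
\end{conj}

Both kinds of sums come from the curve
$X=\mathbb P^1\setminus\{0,-1,1,\infty\}$. We attach noncommuting letters
$x,y,z$ to the punctures $0,-1,1$ respectively, and let $\iota$ be the
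substitution that fixes $x$ and interchanges $y$ and $z$. We write
$\la f,w\ra$ for the coefficient of a word $w$ in a series $f$. We need the
following results of Deligne and A.~B.~Goncharov \cite[\S\S2--5]{DG}.

\begin{thm}\label{dg}
The category of mixed Tate motives over $\Z[\frac12]$, with its canonical
fiber functor, has Galois group $\mathbb G_m\ltimes U$. Here $U$ is
pro-unipotent, and its graded Lie algebra $\uu$ is free on one generator in
each of the degrees $1,3,5,\dots$. The unipotent fundamental group of $X$,
based at the tangent vector $1$ at $0$, comes from this category. The
resulting action of $U$ on the completed group algebra
$\Q\la\!\la x,y,z\ra\!\ra$ is compatible with the gradings, and has the form
\begin{equation}\label{action}
g(x)=x,\qquad g(y)=\iota(\Phi_g)^{-1}y\,\iota(\Phi_g),\qquad
g(z)=\Phi_g^{-1}z\,\Phi_g ,
\end{equation}
where the group-like series $\Phi_g$ is the image under $g$ of the
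canonical path from $0$ to $1$.
\end{thm}

Let $\OO_n$ be the part of degree $n$ of the coordinate ring of $U$. It is
dual to the part of degree $n$ of the enveloping algebra of $\uu$. So for
$n\ge1$ its dimension is the number of compositions of $n$ into odd parts,
i.e.,
\begin{equation}\label{dim}
\dim\OO_n=F_n .
\end{equation}
To a string $\bs$ of length $d$ and weight $n$ we associate the word
\[
w_\bs=x^{|s_1|-1}e_1\cdots x^{|s_d|-1}e_d,
\]
where $e_i$ is $z$ or $y$ according as $\sgn s_1\cdots\sgn s_i$ is $1$ or
$-1$. For $l\ge0$ define $Z_l(\bs)\in\OO_{n+l}$ by
\begin{equation}\label{defZ}
Z_l(\bs)(g)=(-1)^d\la g(z-y),\,x^lzw_\bs\ra .
\end{equation}
We call $Z(\bs)=Z_0(\bs)$ a motivic finite Euler sum. The next two known
results connect it with $\zeta_\A(\bs)$ and $\zeta_{\mathcal S}(\bs)$.

\begin{thm}\label{padic}
For each odd prime $p$ there is an element $\phi_p\in U(\Q_p)$ such that
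\begin{itemize}
\item[(a)] $p^{|\bs|}H_p(\bs)=\sum_{l\ge0}Z_l(\bs)(\phi_p)$ for all $\bs$;
\item[(b)] the coefficient in $\Phi_{\phi_p}$ of any word of length $n$
lies in the ideal $I_n=\sum_{m\ge n}\frac{p^m}{m!}\Z_p$.
\end{itemize}
\end{thm}
Here $\phi_p$ comes from the crystalline Frobenius (see \cite[\S5]{DG} and
\cite{Y}), and the coefficients of $\Phi_{\phi_p}$ are the $p$-adic
multiple zeta values of level two. Part (a) is the level-two case of
D.~Jarossay's formula \cite{J1,J2}, and part (b) is the integrality theorem
of A.~Chatzistamatiou \cite{Ch} for $X$. The use of these facts to pass from
motivic relations to congruences is due, in level one, to Akagi, Hirose and
Yasuda; see \cite[\S8]{R}.

Since $I_aI_b\subseteq I_{a+b}$, Eqs.~(\ref{action}) and (\ref{defZ}) give
$Z_l(\bs)(\phi_p)\in I_{|\bs|+l}$. Also $\ord_p(p^m/m!)$ is $m$ for $m<p$
and at least $p-1$ for $m\ge p$. Hence, for any integer $N$ with
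$|\bs|<N<p$,
\begin{equation}\label{trunc}
p^{|\bs|}H_p(\bs)\equiv\sum_{l<N-|\bs|}Z_l(\bs)(\phi_p)\pmod{p^N}.
\end{equation}

\begin{thm}\label{real}
There are surjective linear maps $\OO_n\to\ES_n/\zeta(2)\ES_{n-2}$,
compatible with products, which take the function
$g\mapsto(-1)^d\la\Phi_g,w_\bs\ra$ to the class of $\zeta(\bs)$.
\end{thm}
These maps are induced by the period map, since the coordinate ring of $U$
is the algebra of motivic Euler sums modulo the motivic $\zeta(2)$
\cite{D2,G}. They take $Z(\bs)$ to $\zeta_{\mathcal S}(\bs)$. To see this,
note that $\la\Phi_g^{-1},w\ra$ is $(-1)^k$ times the coefficient in
$\Phi_g$ of the reversal of $w$, where $k$ is the length of $w$. So cutting
$zw_\bs$ at each of its $d+1$ letters other than $x$ turns
Eq.~(\ref{defZ}) into the $d+1$ terms of (\ref{symm}).

\section{Two derivations}
Put $\psi=[x,y]-2[x,z]-[y,z]$, and define derivations $S$ and $T$ of
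$\Z_2\la x,y,z\ra$, where $\Z_2$ denotes the 2-adic integers, by
\begin{align*}
S(x)&=0,& S(y)&=[y,z],& S(z)&=[z,y],\\
T(x)&=0,& T(y)&=[y,\iota(\psi)+2x^2],& T(z)&=[z,\psi].
\end{align*}
For $j\ge0$ let
\begin{equation}\label{defD}
D_j=(\ad T)^j(S)=\sum_{i=0}^j(-1)^i\binom ji T^{j-i}ST^i,
\end{equation}
a derivation of degree $2j+1$. We also put $t=[x,y]$ and
$u_j=(\ad t)^j(y)$.

Call a nonempty word \emph{reduced} if it neither begins nor ends with $x$,
does not contain $xx$, and contains no $z$ after its first letter. Any
derivation that kills $x$ and sends $z$ into the ideal generated by $z$
preserves the span of the nonempty words that are not reduced. It therefore
acts on the quotient $Q$ of the augmentation ideal of $\Z_2\la x,y,z\ra$ by
that span. The reduced words are a basis of $Q$. We write $\deg_xw$ for the
number of $x$'s in a word $w$.

\begin{lem}\label{onQ}
The following hold in $Q$.
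\begin{itemize}
\item[(a)] $S$ preserves $\deg_x$, and $T$ raises it by at most $1$.
\item[(b)] If $f$ is a polynomial in $x$ and $y$, then modulo $2$
\[
S(zf)\equiv zyf,\qquad T(zf)\equiv ztf,\qquad D_j(zf)\equiv zu_jf .
\]
\item[(c)] $S(z-y)=2zy$ and $T(z-y)=4yxy-zyy$.
\end{itemize}
\end{lem}
\begin{proof}
Each word of $T(y)$ or $T(z)$ either contains $xx$ or has at most one $x$,
which gives (a).

For (b), observe that modulo 2 every word of $S(y)$ and of $T(y)$ contains
$z$. So $zS(f)$ and $zT(f)$ vanish in $Q/2Q$. After we discard words with a
$z$ beyond the first letter, $S(z)$ becomes $zy$ and $T(z)$ becomes $zt$.
This proves the first two congruences, and the third follows from them.

Finally, keeping only reduced words we have $S(z)=zy$, $S(y)=-zy$,
$T(z)=zxy$, and
\[
T(y)=y\,\iota(\psi)-\iota(\psi)y=-2yxy-(-zxy+2yxy-zyy).
\]
This gives (c).
\end{proof}

Let $J_n$ be the set of strings $\bj=(j_1,\dots,j_k)$ of nonnegative
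integers with $(2j_1+1)+\dots+(2j_k+1)=n$. It has $F_n$ elements. For
$\bj\in J_n$ put
\[
P_\bj=u_{j_1}\cdots u_{j_{k-1}}t^{j_k}y .
\]
Every word of $P_\bj$ has length $n$ and contains exactly $j_1+\dots+j_k$
letters $x$.

\begin{lem}\label{tri}
For $n\ge1$, the matrix $(\la P_\bj,w_\bb\ra)_{\bj\in J_n,\,\bb\in C_n}$
has determinant $\pm1$.
\end{lem}
\begin{proof}
First treat $t$ as an independent letter of degree 2, and order the
monomials in $y$ and $t$ lexicographically with $t>y$. The largest monomial
of $u_{j_1}\cdots u_{j_{k-1}}t^{j_k}$ is
$t^{j_1}y\cdots t^{j_{k-1}}yt^{j_k}$, and it has coefficient 1. As $\bj$
runs through $J_n$, each monomial of degree $n-1$ arises exactly once in
this way. So these products are related to the monomials of degree $n-1$ by
a unitriangular matrix.

Now put $t=xy-yx$, and order words lexicographically with $y>x$. The
largest word in the expansion of a monomial is obtained by replacing each
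$t$ by $yx$, and it has coefficient $\pm1$. This matches the monomials of
degree $n-1$ bijectively with the words of length $n-1$ that are products
of $y$'s and $yx$'s. The matrix of coefficients of those words in the
monomials is therefore triangular, with diagonal entries $\pm1$. Appending
$y$ to those words gives exactly the words
\[
w_\bb=(yx^{a_2-1})\cdots(yx^{a_d-1})y,\qquad
\bb=(\bar1,a_2,\dots,a_d)\in C_n .\qedhere
\]
\end{proof}

\begin{cor}\label{free}
The reductions of $D_0,D_1,D_2,\dots$ modulo $2$ freely generate a Lie
algebra over $\F_2$. Its part of degree $m$ has dimension $\dim\uu_m$.
\end{cor}
\begin{proof}
By Lemma \ref{onQ}(b),
$D_{j_1}\cdots D_{j_k}(zy)\equiv zP_{(j_1,\dots,j_k,0)}$ in $Q/2Q$. These
elements are linearly independent by Lemma \ref{tri}, since the words
$zw_\bb$ are reduced. So the $D_j$ modulo 2 freely generate an associative
algebra, and hence a Lie algebra. The graded dimensions of a free Lie
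algebra do not depend on the field.
\end{proof}

\section{The Galois action modulo 4}
Let $\dd_m$ be the space of derivations of $\Q_2\la x,y,z\ra$ by which
$\uu_m\otimes\Q_2$ acts. By Eqs.~(\ref{action}), each of them kills $x$ and
sends $z$ into the ideal generated by $z$. Let $\Der_m$ be the module of
derivations of $\Z_2\la x,y,z\ra$ that raise degree by $m$. In this section
we prove the following result.

\begin{thm}\label{modfour}
For each $j\ge0$ there is an element $\Delta_j\in\dd_{2j+1}\cap\Der_{2j+1}$
with $\Delta_j\equiv D_j\pmod4$.
\end{thm}

We begin by recalling the Galois action at tangential base points
\cite{D1,I1}. Let $\xi$ be the coordinate on $X$, and let $\gamma$ be the
straight path from the tangent vector $1$ at $0$ to the tangent vector $-1$
at $1$. Let $\gamma'$ be a positive half turn about $0$, followed by the
image of $\gamma$ under $\xi\mapsto-\xi$. The pro-2 fundamental group $\pi$
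of $X(\mathbb C)$ is free on the loop $\lambda_0$ about $0$, the loop
$\lambda_{-1}$ about $-1$ along $\gamma'$, and the loop $\lambda_1$ about
$1$ along $\gamma$. We identify $\Z_2[[\pi]]$ with
$R=\Z_2\la\!\la x,y,z\ra\!\ra$ by
\[
\lambda_0=1+x,\qquad\lambda_{-1}=1+y,\qquad\lambda_1=1+z .
\]
An element $g$ of $\Gamma=\Gal(\overline\Q/\Q)$, with 2-adic cyclotomic
character $\chi=\chi(g)$, acts on $R$ by
\begin{equation}\label{gal}
g(\lambda_0)=\lambda_0^\chi,\qquad
g(\lambda_{-1})=h_g^{-1}\lambda_{-1}^\chi h_g,\qquad
g(\lambda_1)=f_g^{-1}\lambda_1^\chi f_g ,
\end{equation}
where $g(\gamma)=\gamma f_g$ and $g(\gamma')=\gamma'h_g$. The map
$\xi\mapsto-\xi$ is defined over $\Q$, and $g$ multiplies the half turn by
$\lambda_0^{(\chi-1)/2}$. Hence
\begin{equation}\label{hg}
h_g=\tilde\iota(f_g)\,\lambda_0^{(\chi-1)/2},
\end{equation}
where $\tilde\iota$ is an automorphism of $\pi$ that induces $\iota$ on the
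associated graded ring of $R$. Modulo commutators we have
$f_g\equiv\lambda_{-1}^{\kappa(g)}$. Since $1+\xi$ runs from 1 to 2 along
$\gamma$, the function $\kappa:\Gamma\to\Z_2$ is, up to sign, the Kummer
cocycle of the positive real $2^k$th roots of 2. In particular
$\kappa(gg')=\kappa(g)+\chi(g)\kappa(g')$.

The field generated by the roots of unity of 2-power order contains
$\sqrt2$ but not $\sqrt[4]2$. So the only restriction on the pair
$(\chi(g),\kappa(g))$ is that $\kappa(g)$ is even exactly when
$\chi(g)\equiv\pm1\pmod8$. We can therefore fix four elements of $\Gamma$
with the following values.
\[
\begin{array}{c|cccc}
&\tau&\sigma&\rho&\epsilon\\\hline
\chi&9&5&1&-1\\
\kappa&0&1&2&0
\end{array}
\]
As an operator on $R$, any $g\in\Gamma$ is a sum $g_0+g_1+g_2+\cdots$,
where $g_m$ raises degree by exactly $m$. The operator $g_0$ multiplies
words of length $k$ by $\chi(g)^k$. Let $E$ be the derivation with
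\[
E(x)=x^2,\qquad E(y)=y^2+[y,x],\qquad E(z)=z^2 .
\]

\begin{lem}\label{lowdeg}
If $\chi(g)=1$, then $g_1=\kappa(g)S$. Further, there is a unit $c$ of
$\Z_2$ such that
\begin{align*}
\epsilon&\equiv1+E+\cdots\pmod2,\\
\sigma&\equiv1+(S+2E)+\cdots\pmod4,\\
\tau&\equiv1+cT+\cdots\pmod4,
\end{align*}
where in each line the dots stand for operators of higher degree.
\end{lem}
\begin{proof}
By Eqs.~(\ref{gal}) and (\ref{hg}),
\begin{gather*}
g_1(x)=\tbinom\chi2x^2,\qquad g_1(z)=\tbinom\chi2z^2+\chi\kappa[z,y],\\
g_1(y)=\tbinom\chi2y^2+\chi\bigl[y,\kappa z+\tfrac{\chi-1}2x\bigr].
\end{gather*}
This proves everything except the formula for $\tau$.

As $\kappa(\tau)=0$, the element $f_\tau$ lies in the closed commutator
subgroup, so
\[
f_\tau=1+\varphi+\cdots,\qquad\varphi=c[x,y]+c'[x,z]+c''[y,z],
\]
with $c,c',c''\in\Z_2$. Modulo 4 and terms of degree at least 4, we have
$(1+x)^9\equiv1+x$ and $(1+x)^4\equiv1+2x^2$. So
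$\tau\equiv1+\tau_2+\cdots$ modulo 4, where $\tau_2$ is congruent to the
derivation
\begin{equation}\label{tau2}
x\mapsto0,\qquad y\mapsto[y,\iota(\varphi)+2x^2],\qquad
z\mapsto[z,\varphi].
\end{equation}
It remains to show that $c$ is odd and $\varphi\equiv c\psi\pmod4$.

The inclusion of $X$ in $\mathbb P^1\setminus\{0,1,\infty\}$ sets $y=0$,
and takes $f_\tau$ to the corresponding element $f_\tau^\circ$ for the
thrice-punctured line. The coefficient of $[x,z]$ in $f_g^\circ$ is
$\pm(\chi(g)^2-1)/24$ \cite{I1}, so $c'=\pm10/3$.

The map $\xi\mapsto\xi^2$ goes between the same two curves. It takes
$\gamma$ to the straight path, with the tangent vector at 1 doubled.
Doubling this vector changes the cocycle of the path by the factor
$\lambda_1^{\pm\kappa(g)}$, which is trivial for $g=\tau$. So this map also
takes $f_\tau$ to $f_\tau^\circ$. On terms of lowest degree it acts by
$x\mapsto2x$, $y\mapsto z$, $z\mapsto z$. Hence $2c+2c'=c'$, so that
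$c'=-2c$ and $c=\mp5/3$ is odd.

Finally, $\tau$ acts on the quotient of $\pi$ obtained by filling in the
puncture $\infty$. On terms of lowest degree the quotient map sets
$x=-y-z$. So the sum of the three values in (\ref{tau2}) must vanish modulo
4 after this substitution. That sum becomes
\[
(3c+c'')\bigl[z-y,[y,z]\bigr]+2\bigl[y,(y+z)^2\bigr]
\equiv(3c+c''+2)\bigl[z-y,[y,z]\bigr].
\]
As $c$ is odd, this gives $c''\equiv-c\pmod4$.
\end{proof}

For $m\ge1$, let $\Gamma_m$ be the closed subgroup of those $g\in\Gamma$
with $g_0=1$ and $g_i=0$ for $0<i<m$. The map $g\mapsto g_m$ is a
continuous homomorphism $\Gamma_m\to\Der_m$. Its image $L_m$ is compact,
and is therefore a $\Z_2$-submodule. Taking commutators in $\Gamma$ shows
that $[L_m,L_k]\subseteq L_{m+k}$.

\begin{lem}\label{motivic}
$L_m\subseteq\dd_m$. In particular $L_m$ has rank at most $\dim\uu_m$, and
$\Gamma_2=\Gamma_3$.
\end{lem}
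\begin{proof}
The 2-adic realization is a fiber functor on the category of Theorem
\ref{dg}, and $\Gamma$ acts on it by tensor automorphisms. Those $g$ with
$\chi(g)=1$ act through the unipotent radical. The truncated group algebras
of the motivic fundamental group are realized by the truncations of $R$,
tensored with $\Q_2$, and their weight filtration is the filtration by
degree \cite{DG}.

Over $\Q_2$, the 2-adic and canonical fiber functors are related by an
isomorphism that is the identity on the associated graded objects, since
such isomorphisms form a torsor under a pro-unipotent group. It carries an
element $g\in\Gamma_m$ to an operator $\exp(\delta_1+\delta_2+\cdots)$ with
$\delta_i\in\dd_i$, and it does not change the term of lowest degree of
$g-1$. Hence $\delta_i=0$ for $i<m$, and $g_m=\delta_m$. The last assertion
holds because $\uu_2=0$.
\end{proof}

Now suppose that $m\ge3$, that $\nu\in\Gamma_m$, and that $g$ is $\sigma$
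or $\tau$. Put
\[
\nu^{(g)}=g\nu g^{-1}\nu^{-\chi(g)^m}.
\]
Since $2m\ge m+3$, we have
\begin{equation}\label{twist}
\nu^{(g)}-1=g(\nu-1)g^{-1}-\chi(g)^m(\nu-1)
+(\text{terms of degree}\ge m+3).
\end{equation}
The term of degree $m$ on the right is
$g_0\nu_mg_0^{-1}-\chi(g)^m\nu_m=0$, so $\nu^{(g)}\in\Gamma_{m+1}$. Inserting
Lemma \ref{lowdeg} into Eq.~(\ref{twist}), we find
\begin{gather}
\nu^{(\sigma)}_{m+1}\equiv[S,\nu_m]\pmod2,\label{bysigma}\\
\nu^{(\tau)}_{m+1}\equiv0\quad\text{and}\quad
\nu^{(\tau)}_{m+2}\equiv c[T,\nu_m]\pmod4 .\label{bytau}
\end{gather}

\begin{proof}[Proof of Theorem \ref{modfour}]
Since $2S=\rho_1\in L_1\subseteq\dd_1$, we can take $\Delta_0=S$. We show by
induction on $j\ge1$ that $L_{2j+1}$ has an element congruent to $D_j$
modulo 4. By Lemma \ref{motivic} this is enough.

For $j=1$, consider
\[
\alpha=\tau\sigma\tau^{-1}\sigma^{-1}\rho^{-4},\qquad
\alpha'=\tau\epsilon\tau^{-1}\epsilon^{-1}.
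\]
The cocycle relation gives $\kappa(\tau\sigma\tau^{-1}\sigma^{-1})=8$ and
$\kappa(\rho^{-4})=-8$. So both $\alpha$ and $\alpha'$ have $\chi=1$ and
$\kappa=0$, and they lie in $\Gamma_2=\Gamma_3$. Write $\rho^{-1}=1+\eta$,
so that $\rho^{-4}\equiv1+2\eta^2+\eta^4\pmod4$. The part of $\eta$ of
degree 1 is even, so $\rho^{-4}\equiv1$ modulo 4 and terms of degree at
least 4. Lemma \ref{lowdeg} now gives
\[
\alpha_3\equiv c[T,S+2E]\pmod4,\qquad\alpha'_3\equiv c[T,E]\pmod2 .
\]
Thus $c^{-1}(\alpha_3-2\alpha'_3)\in L_3$ is congruent to $D_1$ modulo 4.

Suppose the assertion holds for $1,\dots,j$, and put $m=2j+1$. The
reductions modulo 2 of $L_3,L_4,\dots$ span a graded Lie algebra of
derivations of $\F_2\la x,y,z\ra$. It contains $D_1,\dots,D_j$, and by
(\ref{bysigma}) it is stable under $\ad D_0$. So it contains every Lie
monomial of degree $m+1$ in $D_0,\dots,D_j$. By Corollary \ref{free}, the
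image of $L_{m+1}$ in $\Der_{m+1}/2\Der_{m+1}$ has dimension at least
$\dim\uu_{m+1}$. By Lemma \ref{motivic} the rank of $L_{m+1}$ is at most
this number. Therefore $L_{m+1}$ is a direct summand of $\Der_{m+1}$, and
\begin{equation}\label{sat}
L_{m+1}\cap4\Der_{m+1}=4L_{m+1}.
\end{equation}

Choose $\nu\in\Gamma_m$ with $\nu_m\equiv D_j\pmod4$. By (\ref{bytau}) and
(\ref{sat}) there is a $\mu\in\Gamma_{m+1}$ with
$\nu^{(\tau)}_{m+1}=4\mu_{m+1}$. Then $\nu^{(\tau)}\mu^{-4}$ lies in
$\Gamma_{m+2}$, and its term of degree $m+2$ is
\[
\nu^{(\tau)}_{m+2}-4\mu_{m+2}\equiv c[T,D_j]=cD_{j+1}\pmod4 .
\]
Multiplying by $c^{-1}$ completes the induction.
\end{proof}

\section{The basis theorem}
Fix derivations $\Delta_j$ as in Theorem \ref{modfour}. They act on the
module $Q$ of \S3. For $\bj=(j_1,\dots,j_k)\in J_n$ and $\bb\in C_n$ put
\[
M_{\bj,\bb}=\la\Delta_{j_1}\cdots\Delta_{j_k}(z-y),\,zw_\bb\ra .
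\]
Since $zw_\bb$ is reduced, this number can be computed in $Q$. We want to
show that the square matrix $M$ is nonsingular. It is not enough to remove
common factors from the rows and reduce modulo 2. For instance, if $n=3$,
with rows $(0,0,0),(1)$ and columns $(\bar1,1,1),(\bar1,2)$, then
\[
M\equiv\begin{pmatrix}2&0\\1&2\end{pmatrix}\pmod4 .
\]
So we use a valuation that favors words with many $x$'s. For an element of
$Q$, written in terms of reduced words, let
\[
\val\Bigl(\sum_wa_ww\Bigr)=\min_w\bigl(\ord_2a_w-\tfrac32\deg_xw\bigr).
\]

\begin{lem}\label{est}
Let $j\ge0$, let $v\in Q$, and let $f$ be a polynomial in $x$ and $y$ all
of whose words contain exactly $h$ letters $x$. Then
\begin{align}
\val(\Delta_jv)&\ge\val(v)-\tfrac32j,\label{e1}\\
\val\bigl(\Delta_j(zf)-zu_jf\bigr)&\ge\tfrac12-\tfrac32(h+j),\label{e2}\\
\val\bigl(\Delta_j(z-y)-2zt^jy\bigr)&\ge\tfrac32-\tfrac32j .\label{e3}
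\end{align}
\end{lem}
\begin{proof}
The derivation $\Delta_j-D_j$ is divisible by 4. It replaces a letter by
words of length $2j+2$, and such a word has at most $j+1$ letters $x$ if it
does not contain $xx$. Hence
\[
\val\bigl((\Delta_j-D_j)v\bigr)\ge\val(v)+2-\tfrac32(j+1)
=\val(v)+\tfrac12-\tfrac32j .
\]
By Lemma \ref{onQ}(a), $D_j$ raises $\deg_x$ by at most $j$, and (\ref{e1})
follows. By parts (a) and (b) of that lemma, $D_j(zf)-zu_jf$ is divisible
by 2 and involves only words with $\deg_x\le h+j$. This gives (\ref{e2}).

For (\ref{e3}), apply Eq.~(\ref{defD}) to $z-y$. By parts (b) and (c) of
Lemma \ref{onQ},
\[
\Delta_j(z-y)\equiv2zt^jy-\sum_{i=1}^j(-1)^i\binom jiT^{j-i}ST^{i-1}(zyy)
\pmod4 .
\]
Every word in the sum on the right has $\deg_x\le j-1$, so the sum has
valuation at least $\frac32-\frac32j$. The multiple of 4 that we have
neglected is a combination of reduced words of length $2j+2$. Such a word
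neither begins nor ends with $x$, so it has at most $j$ letters $x$. The
neglected term therefore has valuation at least $2-\frac32j$.
\end{proof}

\begin{thm}\label{basis}
For every $n\ge1$, the motivic finite Euler sums $Z(\bb)$, $\bb\in C_n$,
are a basis of $\OO_n$.
\end{thm}
\begin{proof}
For $\bj=(j_1,\dots,j_k)$ write $h(\bj)=j_1+\dots+j_k$. We claim that
\begin{equation}\label{main}
\val\bigl(\Delta_{j_1}\cdots\Delta_{j_k}(z-y)-2zP_\bj\bigr)
\ge\tfrac32-\tfrac32h(\bj).
\end{equation}
For $k=1$ this is (\ref{e3}). For $k>1$, let $\bj'=(j_2,\dots,j_k)$ and
write $\Delta_{j_2}\cdots\Delta_{j_k}(z-y)=2zP_{\bj'}+v$. Since
$P_\bj=u_{j_1}P_{\bj'}$, the element in (\ref{main}) is
\[
2\bigl(\Delta_{j_1}(zP_{\bj'})-zu_{j_1}P_{\bj'}\bigr)+\Delta_{j_1}v ,
\]
and the claim follows by induction from (\ref{e1}) and (\ref{e2}).

Now work over $\Q_2(\sqrt2)$. Multiply row $\bj$ of $M$ by
$2^{-1+3h(\bj)/2}$, and column $\bb$ by $2^{-3(\deg_xw_\bb)/2}$. The number
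$\la P_\bj,w_\bb\ra$ vanishes unless $h(\bj)=\deg_xw_\bb$. So by
(\ref{main}) the new matrix has entries in $\Z_2[\sqrt2]$, and is congruent
modulo $\sqrt2$ to the matrix of Lemma \ref{tri}. Hence $\det M\ne0$.

Each product $\Delta_{j_1}\cdots\Delta_{j_k}$ with $\bj\in J_n$ is the
action of an element of degree $n$ of the enveloping algebra of
$\uu\otimes\Q_2$. By Eq.~(\ref{defZ}), the pairing of that element with
$Z(\bb)$ is $M_{\bj,\bb}$, up to a sign that depends only on $\bb$. So the
$Z(\bb)$ are linearly independent. There are $F_n$ of them, and
Eq.~(\ref{dim}) shows that they are a basis.
\end{proof}

We can now prove the spanning part of Conjecture \ref{zhao}.

\begin{cor}\label{finite}
For every $n\ge1$, the sums $\zeta_\A(\bb)$, $\bb\in C_n$, span $\FES_n$.
More generally, for each string $\bs$ of weight $n$ there are rational
numbers $r_\bb$, $\bb\in C_n\cup C_{n+1}\cup\cdots$, such that for every
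$\ell\ge1$ the congruence {\rm(\ref{super})} holds for all but finitely many
primes $p$.
\end{cor}
\begin{proof}
Put $\widehat Z(\bs)=\sum_{l\ge0}Z_l(\bs)\in\prod_{m\ge n}\OO_m$. The
component of lowest degree of $\widehat Z(\bb)$ is $Z(\bb)$. So by Theorem
\ref{basis} we can solve, one degree at a time, for rational numbers
$r_\bb$ with
\[
\widehat Z(\bs)=\sum_{m\ge n}\sum_{\bb\in C_m}r_\bb\widehat Z(\bb).
\]
Keep the components of degree less than $N=n+\ell$, and evaluate them at
$\phi_p$. Suppose that $p>N$, and that $p$ does not divide the denominator
of any $r_\bb$ with $|\bb|<N$. Then (\ref{trunc}) gives
\[
p^nH_p(\bs)\equiv\sum_{m=n}^{N-1}p^m\sum_{\bb\in C_m}r_\bb H_p(\bb)
\pmod{p^N},
\]
which is (\ref{super}) multiplied by $p^n$. The first assertion is the case
$\ell=1$.
\end{proof}

There is a corresponding statement for real numbers.

\begin{cor}\label{realspan}
For every $n\ge1$, the symmetric Euler sums $\zeta_{\mathcal S}(\bb)$,
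$\bb\in C_n$, span $\ES_n/\zeta(2)\ES_{n-2}$. For each $\bs$ of weight $n$
there is a single family of rational numbers $r_\bb$ such that
\[
\zeta_\A(\bs)=\sum_{\bb\in C_n}r_\bb\zeta_\A(\bb)\qquad\text{and}\qquad
\zeta_{\mathcal S}(\bs)=\sum_{\bb\in C_n}r_\bb\zeta_{\mathcal S}(\bb).
\]
\end{cor}
\begin{proof}
The surjection of Theorem \ref{real} takes the basis of Theorem \ref{basis}
to the sums $\zeta_{\mathcal S}(\bb)$. The coefficients in the preceding
proof satisfy $Z(\bs)=\sum_{\bb\in C_n}r_\bb Z(\bb)$, and applying the
surjection to this identity gives the second formula.
\end{proof}

Thus what remains of Conjectures \ref{zhao} and \ref{kz} is linear
independence. If the $\zeta_\A(\bb)$, $\bb\in C_n$, are independent, then
Conjecture \ref{zhao} holds in weight $n$, and the map of Conjecture
\ref{kz} is well defined and onto. It is an isomorphism if the
$\zeta_{\mathcal S}(\bb)$ are independent as well.

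\end{document}
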